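# A short proof of the generalized Ramsey–Turán theorems for cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Magnan and Palmer determined asymptotically the maximum number of copies of $K_q$ in a $K_p$-free graph with sublinear independence number when $q\le5$, when $p\le q+4$, and when $p\ge5q$. We give a short, unified proof of these results. One double-counting inequality replaces the separate analyses for different $q$, and it improves the range $p\ge5q$ to $p\ge3q-3$.

## 1. Introduction

Throughout, $q\ge2$ and $p\ge q+2$. Let $\mathrm{RT}(n,K_q,K_p,\eta n)$ be the largest number of copies of $K_q$ in a $K_p$-free graph $G$ on $n$ vertices with independence number $\alpha(G)\le\eta n$. Put
$$\rho_q(p)=\lim_{\eta\to0}\lim_{n\to\infty}\frac{\mathrm{RT}(n,K_q,K_p,\eta n)}{n^q}.$$
Our proof gives the same value whether the inner limit is read as an upper or a lower limit.

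Let $\mu_t$ be the least number of edges in a disjoint union of $t$ cliques with $q$ vertices in total. It is attained when the cliques are as equal in size as possible.

**Theorem 1.**

**(a)** *Let $p\ge\max\{3q-3,5\}$. If $p=2h+1$, then $\rho_q(p)=\binom hq h^{-q}$. If $p=2h$, then, writing $y=\frac{1-x}{h-2}$,*
$$\rho_q(p)=\max_{0\le x\le1}\left[\frac{x^2}{8}\binom{h-2}{q-2}y^{q-2}+x\binom{h-2}{q-1}y^{q-1}+\binom{h-2}{q}y^q\right].$$

**(b)** *If $1\le r\le\min\{3,q\}$, then $\rho_q(q+r+1)=q^{-q}\,2^{-\mu_r}$.*

**(c)** *We have $\rho_5(10)=\frac14\binom65 6^{-5}=\frac1{5184}$ and*
$$\rho_5(11)=\max_{0\le x\le1}\frac{x^3(1-x)(8-7x)}{1024}=\frac{675+228\sqrt{15}}{4802000}.$$

In particular, the theorem determines $\rho_q(p)$ for all $p$ when $q\le5$.

### Previous results

The case $q=2$ was completed by Erdős, Hajnal, Sós and Szemerédi [4], after work of Erdős and Sós, of Szemerédi, and of Bollobás and Erdős [3]. Balogh, Liu and Sharifzadeh [1] settled the cases $q=3$ and $p=q+2$. They conjectured that the formulas in (a) hold for all $p\ge2q$.

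Gao, Jiang, Liu and Sankar [5] reduced the general problem to a bounded optimization. They proved the formulas in (a) for $q=4$ and for $p>q^2(q-1)/2+q$. They also disproved the conjecture for $q=5$, $p\in\{10,11\}$, and for $2q\le p\le2.08q$ with $q$ large.

Independently, Balogh, Magnan and Palmer [2, Theorems 1.4–1.7] proved (b), (c), and the cases of (a) in which $q\le5$ or $p\ge5q$. To my knowledge, this is the best previous range.

Theorem 1 contains all four of these theorems. (Their second expression for $\rho_4(8)$ is $\max x^2(1-x)^2/32=1/512$, which agrees with (b).) We have corrected two misprints in the May 2024 version of [2]. Its Theorem 1.7 has lower binomial indices $3,4,5$ in place of $q-2,q-1,q$, and its denominator for $\rho_5(11)$ lacks a zero.

### What is new

The range $p\ge3q-3$ is new for $q\ge6$. For $q=5$ it is best possible, by (c). The main contribution, however, is the simpler proof.

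As in [2, 5], we pass to a weighted graph and modify it locally. To show that a modification does not lose copies of $K_q$, one must compare consecutive clique counts in the rest of the graph. In [2], the comparison uses the number of vertex classes. That leads to two lemmas bounding the number of classes in a part, a rebalancing lemma, and separate arguments for $q\le3$, $q=4$, $q=5$ and $p\ge5q$. The argument for $q=5$ has six cases, with several optimizations left to the reader.

Our comparison (Lemma 4) uses instead the *cost*, which is exactly the quantity that $K_p$-freeness constrains. Two applications of it prove (a) for all $q$ at once. The only calculus left is the evaluation of the constant in (c).

The reduction (Proposition 2) and the structural facts in Lemma 3 are known in essence [1, 2, 4, 5], and we include short proofs. The replacement in Proposition 6, and the case $k=3$ of the one in Proposition 5, appear in [2]. The only substantial results we quote are the regularity and counting lemmas, concentration of measure on the sphere, and the central limit theorem. They are used only for the standard reduction, in Section 5.

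## 2. The weighted problem

Let $F$ be a graph with vertex weights $x_v\ge0$. Think of its vertices as classes of a large graph, where two classes have density $1/2$ if they are adjacent in $F$ and density $1$ otherwise. For $S\subseteq V(F)$, let $e(S)$ be the number of edges inside $S$, and define
$$w(S)=2^{-e(S)}\prod_{v\in S}x_v,\qquad Z_j(F)=\sum_{|S|=j}w(S),\qquad Z(F;z)=\sum_jZ_j(F)z^j.$$
Thus $Z_0=1$, and $Z_j=0$ for $j<0$. The **cost** of $F$ is
$$c(F)=|V(F)|+\alpha(F).$$
Over disjoint unions, $Z$ is multiplicative and $c$ is additive. A clique on $b$ vertices costs $b+1$. Call $F$ *admissible* if its total weight is $1$ and $c(F)\le p-1$.

**Proposition 2.** *$\rho_q(p)$ is the maximum of $Z_q(F)$ over all admissible $F$.*

We postpone the proof to Section 5.

Call an admissible $F$ *optimal* if it maximizes $Z_q(F)$, subject to this has the fewest vertices, and subject to both maximizes $Z(F;1)$. Optimal graphs exist by compactness.

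**Lemma 3.** *Every optimal $F$ has the following properties.*

1. *All weights are positive, $|V(F)|\ge q$, and $c(F)=p-1$.*
2. *Each component is a clique whose vertices have equal weights.*
3. *All isolated vertices have equal weights.*
4. *The vertices of any component of largest order have the minimum weight in $F$.*

*Proof.* To *split* a vertex is to replace it by two adjacent copies, each with half its weight. Splitting preserves $\alpha$.

(1) A vertex of weight zero could be deleted. Since $K_q$ with equal weights is admissible, $Z_q(F)>0$, so $|V(F)|\ge q$. Splitting a vertex raises the cost by one. It also strictly increases $Z_q$, because the sets containing at most one of the two copies already contribute the old value. Hence $c(F)=p-1$.

(2) Let $u,v$ be adjacent, with weights $x,y$. Form $F_u$ by deleting $v$, adding its weight to $u$, and splitting $u$. Define $F_v$ symmetrically. Both are admissible and have as many vertices as $F$.

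For $S\subseteq V(F)\setminus\{u,v\}$, put $a_S=2^{-|N(u)\cap S|}$ and $b_S=2^{-|N(v)\cap S|}$. The four sets that agree with $S$ outside the two modified vertices contribute $w(S)z^{|S|}$ times
$$1+(xa_S+yb_S)z+\tfrac12xy\,a_Sb_Sz^2\quad\text{in }F,\qquad 1+(x+y)a_Sz+\tfrac18(x+y)^2a_S^2z^2\quad\text{in }F_u.$$
Therefore
$$\frac{xZ(F_u;z)+yZ(F_v;z)}{x+y}-Z(F;z)=\frac18\sum_Sw(S)\Big[(xa_S-yb_S)^2+xy(a_S-b_S)^2\Big]z^{|S|+2}.$$
The coefficient of $z^q$ shows that $F_u$ and $F_v$ also maximize $Z_q$. By optimality, the left side is then at most zero at $z=1$, so all the squares vanish. Taking $S=\emptyset$ gives $x=y$. Taking $|S|=1$ shows that $u$ and $v$ have the same other neighbours. This proves (2).

(3) Averaging two unequal weights $x,y$ increases the quadratic coefficient of $(1+xz)(1+yz)$ and preserves the others. This would contradict optimality.

(4) Suppose that $u$ lies in a largest component $A$ and has weight $x$, while $v$ lies in a component $B$ and has weight $y<x$. By (2) and (3), $B\ne A$ and $|A|\ge2$. Put
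$$a_i=Z_i(A-u)=\binom{|A|-1}{i}2^{-\binom i2}x^i,\qquad b_i=Z_i(B-v)=\binom{|B|-1}{i}2^{-\binom i2}y^i.$$
The ratio $b_i/a_i$ is nonincreasing for $0\le i<|A|$, so $a_ib_j\ge a_jb_i$ whenever $i>j$. Swapping the weights of $u$ and $v$ affects only the sets containing exactly one of them. It changes $Z(A\cup B;z)$ by
$$(x-y)\sum_{i>j}(a_ib_j-a_jb_i)(2^{-j}-2^{-i})z^{i+j+1},$$
which has nonnegative coefficients. So the new weighted graph is also optimal. But its weights on $A$ are unequal, contrary to (2). ∎

## 3. One inequality and two replacements

**Lemma 4.** *Let $k\ge2$. Let $H$ be a disjoint union of cliques of order at most $k$, with all vertex weights at least $2$. Then for every $i\ge0$,*
$$(i+1)Z_{i+1}(H)\ \ge\ 2^{1-\lfloor k/2\rfloor}\,\big(c(H)-2i\big)\,Z_i(H).$$

*Proof.* Double counting gives
$$(i+1)Z_{i+1}(H)=\sum_{|S|=i}w(S)\sum_{v\notin S}x_v2^{-|N(v)\cap S|}.$$
A component of order $b$ that meets $S$ in $j$ vertices contributes to the inner sum at least
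$$2^{1-j}(b-j)\ \ge\ 2^{1-\lfloor k/2\rfloor}(b+1-2j).$$
For $j=0$, this inequality follows from $2b\ge b+1$. For $1\le j\le k/2$, it follows from $b-j\ge\max\{0,b+1-2j\}$. For $j>k/2$, its right side is at most zero. Finally, the numbers $b+1-2j$ sum over the components to $c(H)-2i$. ∎

In the next two proofs, $F$ is optimal. Since $Z_q$ is homogeneous in the weights, we may rescale so that the minimum weight is $2$. By Lemma 3, the vertices of every largest component then have weight exactly $2$.

Each proof makes a replacement that preserves the cost and the total weight and uses one vertex fewer. To reach a contradiction, it suffices to show that $Z_q$ does not decrease.

**Proposition 5.** *If $3p\ge7q-5$, then every component of $F$ has at most two vertices.*

*Proof.* Suppose that a largest component $A$ has order $k=m+3$ with $m\ge0$. Choose a set $T$ of three vertices of $A$. Replace $T$ by two vertices of weight $3$, one joined to all of $A-T$ and the other isolated.

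Write $Q_i=Z_i(F-A)$ and $g_j=Z_j(A-T)=\binom mj2^{j-\binom j2}$. Consider a set with $j$ vertices in $A-T$, and put $a=2^{-j}$. The factor that accounts for its extensions into the modified vertices changes by
$$(1+3az)(1+3z)-(1+6az+6a^2z^2+a^3z^3).$$
As $a\le1$, this is coefficientwise at least $3az^2-a^3z^3$. So $Z_q$ changes by at least $\sum_{j=0}^m(G_j-L_j)$, where the gains and losses are
$$G_j=3\cdot2^{-j}g_jQ_{q-2-j},\qquad L_j=8^{-j}g_jQ_{q-3-j}.$$
For $j<m$, the formula for $g_j$ gives
$$G_{j+1}=\frac{3(m-j)2^j}{j+1}L_j\ge3L_j.$$

For the last loss, we claim that $G_m\ge2^mL_m$. Put $i=q-3-m$. If $i<0$, then $L_m=0$. Otherwise, since $c(F-A)=p-m-5$,
$$c(F-A)-2i=p-2q+1+m\ge\frac{q-2}3\ge\frac{i+1}3.$$
As $\lfloor k/2\rfloor-1\le m$, Lemma 4 gives $3Q_{i+1}\ge2^{-m}Q_i$, which is the claim.

Altogether,
$$\sum_{j=0}^mL_j\ \le\ \frac13\sum_{j=1}^mG_j+2^{-m}G_m\ \le\ \sum_{j=0}^mG_j.$$
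So $Z_q$ does not decrease, a contradiction. ∎

**Proposition 6.** *If $p\ge3q-3$, then $F$ has at most one edge.*

*Proof.* Since $3p\ge9q-9\ge7q-5$, all components have order at most two. Suppose that two of them are edges. Replace these four vertices by three isolated vertices of weight $8/3$. Let $H$ be the rest of $F$, and put $Q_i=Z_i(H)$. We have
$$\left(1+\tfrac83z\right)^3-(1+4z+2z^2)^2=\tfrac4{27}\left(9z^2+20z^3-27z^4\right),$$
so it suffices to show that $9Q_{q-2}+20Q_{q-3}\ge27Q_{q-4}$.

This is trivial for $q\le3$. For $q\ge4$, apply Lemma 4 with $k=2$ and $c(H)=p-7\ge3q-10$ to get
$$(q-3)Q_{q-3}\ge(q-2)Q_{q-4},\qquad(q-2)Q_{q-2}\ge(q-4)Q_{q-3}.$$
Hence
$$9Q_{q-2}+20Q_{q-3}\ge\frac{9(q-4)+20(q-2)}{q-3}\,Q_{q-4}\ge29\,Q_{q-4}.\qquad∎$$

## 4. Proof of Theorem 1

Let $F$ be optimal, again with total weight $1$, so that $\rho_q(p)=Z_q(F)$. Every candidate graph listed below is admissible, so the largest of their values is also a lower bound.

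**Part (a).** By Proposition 6, $F$ has at most one edge. Its cost is $p-1$, so the parity of $p$ determines the graph.

If $p=2h+1$, then $F$ consists of $h$ isolated vertices of equal weight, and $Z(F;z)=(1+z/h)^h$. If $p=2h$, then $F$ consists of one edge, of total weight $x$ say, and $h-2$ isolated vertices. By Lemma 3,
$$Z(F;z)=\left(1+xz+\frac{x^2}{8}z^2\right)\left(1+\frac{1-x}{h-2}z\right)^{h-2}.$$
Taking the coefficient of $z^q$ proves (a).

**Part (b), for $(q,p)\ne(4,8)$.** If $F$ has $t$ components, then it has $s=q+r-t$ vertices. Since $s\ge q$, we have $1\le t\le r$. Every $q$-set spans at least $\mu_t$ edges, so Maclaurin's inequality gives
$$Z_q(F)\le U_t:=\binom sq s^{-q}\,2^{-\mu_t}.$$
The value $U_r=q^{-q}2^{-\mu_r}$ is attained by $r$ nearly equal cliques on $q$ vertices of weight $1/q$. It remains to show that $U_t\le U_{t+1}$ for $t<r$.

Isolating one vertex of a largest clique shows that $\mu_t-\mu_{t+1}\ge\lceil q/t\rceil-1$. Also $s\in\{q+1,q+2\}$, and in both cases $\frac{s}{s-q}\left(\frac{s-1}s\right)^q\le\frac{q+1}2$. Thus
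$$\frac{U_t}{U_{t+1}}=\frac{s}{s-q}\left(\frac{s-1}s\right)^q2^{\mu_{t+1}-\mu_t}\le\frac{q+1}{2^{\lceil q/t\rceil}}.$$
This is at most $1$ if $t=1$. If $t=2$, then $r=3$ and $q\ge3$, and it is at most $1$ unless $q=4$.

**The pairs $(q,p)=(4,8),(5,10),(5,11)$.** Proposition 5 applies to all three. So $F$ consists of $a$ disjoint edges and $b$ isolated vertices, where $3a+2b=p-1$. By Lemma 3, all endpoints of edges have equal weights, as do all isolated vertices. When $F$ has exactly $q$ vertices, the best value is $2^{-a}q^{-q}$ by the AM–GM inequality. The complete list is as follows.

| $(q,p)$ | $(a,b)$ | best value of $Z_q$ |
|---|---|---|
| $(4,8)$ | $(1,2)$ | $\frac12\cdot4^{-4}$ |
| $(5,10)$ | $(1,3)$ | $\frac12\cdot5^{-5}=1/6250$ |
| $(5,10)$ | $(3,0)$ | $6\cdot\frac14\cdot6^{-5}=1/5184$ |
| $(5,11)$ | $(0,5)$ | $5^{-5}$ |
| $(5,11)$ | $(2,2)$ | $\max_{0\le x\le1}f(x)$ |

In the last row, $x$ is the total weight on the two edges, and
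$$f(x)=\frac14\left(\frac x4\right)^4(1-x)+2\left(\frac x4\right)^3\left(\frac{1-x}2\right)^2=\frac{x^3(1-x)(8-7x)}{1024}.$$
Since $f(2/3)=5/15552>5^{-5}$, the last row gives $\rho_5(11)$. The derivative of $f$ is $x^2(35x^2-60x+24)/1024$, so the maximum is at $x=(30-2\sqrt{15})/35$. Substitution gives the stated constant. This completes (b) and (c). ∎

## 5. Proof of Proposition 2

Let $\Lambda$ be the maximum of $Z_q$ over admissible graphs. The upper bound uses the embedding argument of [4] and Zykov's symmetrization [8]. The lower bound is the Bollobás–Erdős construction [3], in the multipartite form used in [1, 2, 5].

### Upper bound

Two vertex sets of size $N$ form an *$\varepsilon$-regular pair* if passing to subsets of size at least $\varepsilon N$ changes the edge density between them by at most $\varepsilon$. We use two standard facts [7, Chapter 2].

- **Regularity lemma.** For each $\varepsilon>0$ there is an $M$ with the following property. In every sufficiently large $n$-vertex graph, all but at most $\varepsilon n$ vertices can be partitioned into clusters $V_1,\dots,V_\ell$ of equal size $N$, with $1/\varepsilon\le\ell\le M$, so that all but $\varepsilon\ell^2$ pairs are $\varepsilon$-regular.
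- **Counting lemma.** Any $q$ pairwise $\varepsilon$-regular clusters, with densities $d_{ij}$, contain at most $\big(\prod d_{ij}+\binom q2\varepsilon\big)N^q$ copies of $K_q$ with one vertex in each cluster.

Fix $0<\delta<1/2$, and put $\varepsilon=(\delta/2)^p/(p+1)$. Let $G$ be a large $K_p$-free graph with $\alpha(G)\le\varepsilon n/(3M)$, and take a partition as above. Then $\alpha(G)<\varepsilon N$.

Set $\lambda_{ij}=0$ if $(V_i,V_j)$ is irregular or $d_{ij}<\delta$. For the other pairs, set $\lambda_{ij}=1/2$ if $d_{ij}<1/2+\delta$, and $\lambda_{ij}=1$ otherwise. Define
$$P(x)=\sum_{S\subseteq[\ell],\ |S|=q}\ \prod_{i\in S}x_i\prod_{\{i,j\}\subseteq S}\lambda_{ij}.$$
Only $O_q(\delta)n^q$ copies of $K_q$ use a vertex outside the clusters, two vertices of one cluster, or a pair with $\lambda_{ij}=0$. By the counting lemma, $G$ therefore has at most $\big(P(1/\ell,\dots,1/\ell)+O_q(\delta)\big)n^q$ copies of $K_q$.

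If $\lambda_{ij}=0$, no monomial of $P$ contains both $x_i$ and $x_j$. We can then move all the weight of one of these indices to the other without decreasing $P$. Starting from equal weights and repeating, we reach a vector $x$ with $\lambda_{ij}>0$ for all distinct $i,j$ in its support $Y$. Then $P(x)=Z_q(F)$, where $F$ is the graph on $Y$ formed by the pairs with $\lambda_{ij}=1/2$. It remains to show that $c(F)\le p-1$.

Suppose instead that $F$ has an independent set $X$ with $|X|+|Y|\ge p$. After discarding indices, we may also assume that $|Y|\le p$. We build a clique by choosing one vertex from each cluster indexed by $Y\setminus X$, and then two from each cluster indexed by $X$.

For each unused cluster $V_j$ with $j\in Y$, let $C_j\subseteq V_j$ be the common neighbourhood of the vertices chosen so far. Each step will retain at least a $\delta/2$ fraction of $C_j$, so $|C_j|\ge(p+1)\varepsilon N$ throughout.

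Consider the step at $V_i$. By regularity, all but $p\varepsilon N$ vertices of $C_i$ have at least $(d_{ij}-\varepsilon)|C_j|$ neighbours in every later $C_j$. Call these vertices good. There are at least $\varepsilon N>\alpha(G)$ of them.

- If $i\notin X$, choose any good vertex.
- If $i\in X$, choose two adjacent good vertices. Every later $j$ lies in $X$, so $d_{ij}\ge1/2+\delta$. The two vertices thus have at least $2(\delta-\varepsilon)|C_j|$ common neighbours in $C_j$.

Both choices retain the required fraction. We obtain a clique of order $|X|+|Y|\ge p$, a contradiction. Hence $F$ is admissible, and letting $\delta\to0$ gives $\rho_q(p)\le\Lambda$.

### Lower bound

Fix $\eta>0$ and an optimal $F$. Let $\Sigma$ be the sphere of radius $\sqrt d$ about the origin in $\mathbb R^d$, with its uniform probability measure. Concentration of measure [6, Section 14.1] gives a constant $L=L(\eta)$, independent of $d$, such that any two subsets of $\Sigma$ of measure at least $\eta/2$ are at distance less than $L$. Put $D=L+2$, and take $d$ large, with $2\sqrt d>3D$.

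For each $v\in V(F)$, take a class $W_v$ of $x_vn+O(1)$ independent random points of $\Sigma$, with $n$ points in total. Form $G$ by joining $a\in W_u$ to $b\in W_v$ in the following cases:

- $u=v$ and $|a+b|\le D$;
- $uv\in E(F)$ and $\langle a,b\rangle>D^2/4$;
- $u\ne v$ and $uv\notin E(F)$.

*$G$ is $K_p$-free.* A triangle $abc$ inside a class would give
$$2\sqrt d=|(a+b)+(a+c)-(b+c)|\le3D,$$
so a clique has at most two vertices in each class. If $uv\in E(F)$, a clique containing $a,a'\in W_u$ and $b,b'\in W_v$ would give
$$D^2<\langle a+a',b+b'\rangle\le|a+a'|\,|b+b'|\le D^2.$$
So the classes used twice form an independent set of $F$. Every clique therefore has at most $c(F)\le p-1$ vertices.

*Independent sets are small.* Partition $\Sigma$ into finitely many measurable pieces of diameter at most $1$. With probability tending to $1$ as $n\to\infty$, the proportion of each class that lies in each piece is at most twice the measure of that piece. Suppose this holds, and let $I\subseteq W_v$ have size at least $\eta|W_v|$. The pieces meeting $I$ have a union $U$ of measure at least $\eta/2$. Since $U$ and $-U$ are at distance less than $L$, there are $a,b\in I$ with $|a+b|\le D$. They are distinct because $2\sqrt d>D$, so $I$ contains an edge. Thus $\alpha(G)\le\eta n$.

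*There are many copies of $K_q$.* Write $q$ independent random points of $\Sigma$ as $a_i=\sqrt d\,g_i/|g_i|$, with $g_i$ standard Gaussian vectors. The vector $(\langle g_i,g_j\rangle)_{i<j}$ is a sum of $d$ independent, identically distributed, centred vectors with identity covariance. Also $|g_i|/\sqrt d\to1$ in probability. By the central limit theorem, the variables $\langle a_i,a_j\rangle/\sqrt d$ converge jointly to independent standard normals as $d\to\infty$.

Since $D$ is fixed, points taken one from each class of a $q$-set $S\subseteq V(F)$ form a clique with probability tending to $2^{-e(S)}$. For $d$ and then $n$ large, the expected number of copies of $K_q$ is therefore at least $(\Lambda-\eta)n^q$. This number never exceeds $n^q$, so some outcome has both $\alpha(G)\le\eta n$ and at least $(\Lambda-2\eta)n^q$ copies. Letting $\eta\to0$ gives $\rho_q(p)\ge\Lambda$. ∎
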